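\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\cP{{\mathcal P}}
\newcommand\one{{\mathbf 1}}
\newcommand\zero{{\mathbf 0}}

\begin{document}

\title[Necklaces, claspers and Goussarov--Ohyama equivalence]{Necklace
  links, claspers and Goussarov--Ohyama equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that, for links in $S^3$, the Goussarov--Ohyama
  $n$-equivalence implies the $C_k$-equivalence if and only if
  $n>2^{k-2}$.  In particular, the $n$-equivalence and the
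  $C_n$-equivalence, which agree for knots and for string links, agree
  for links exactly when $n\le 3$.  This settles a question left open by
  Habiro.  We also prove that in a $3$-manifold which is not simply
  connected, there is no $n$ for which the $n$-equivalence implies the
  $C_3$-equivalence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory of finite type invariants, which goes back to Goussarov
\cite{G1} and Vassiliev \cite{V}, offers three ways of saying that two
links $L$ and $L'$ agree up to order $n$.  The algebraic way is to ask
that $L-L'$ lie in the $n$th term $J_n$ of the Goussarov--Vassiliev
filtration, so that no invariant of degree $<n$ tells them apart.  The
older of the two geometric ways is the {\em $n$-equivalence} of Goussarov
\cite{G1} and Ohyama \cite{O}.  It is generated by the pairs for which
$L'$ has $n$ disjoint sets of crossings such that changing the crossings
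in any non-empty collection of these sets turns $L'$ into $L$.  The other
is the {\em $C_n$-equivalence} of Goussarov \cite{G2} and Habiro
\cite{H}, which is generated by surgery along tree claspers of degree
$n$.  One always has
\begin{equation}
  \label{e:chain}
  \text{$C_n$-equivalent}\ \Longrightarrow\ \text{$n$-equivalent}
  \ \Longrightarrow\ L-L'\in J_n .
\end{equation}
For knots in $S^3$ both arrows can be reversed \cite{G2,H}, and this is
the known topological description of what finite type invariants
measure.  For string links the first arrow can still be reversed.

\begin{theorem}[{Goussarov \cite[Theorem 9.3]{G2}}]
  \label{t:goussarov}
  Two string links in $D^2\times[0,1]$ are $n$-equivalent if and only if
  they are $C_n$-equivalent.
\end{theorem}

For links, the two ends of \eqref{e:chain} are different.  Habiro
\cite{Hb} showed that an $(n+1)$-component Brunnian link, $n\ge2$, differs
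from the unlink by an element of $J_{2n}$, although it need not be
$C_{n+1}$-equivalent to the unlink.  On the other hand, such a link is
$n$-equivalent to the unlink by Taniyama \cite{T} (see also Stanford
\cite{S}), and Habiro strengthened this to $C_n$-equivalence.  He recorded
as open the question whether the first arrow in \eqref{e:chain} can be
reversed for all links \cite[Remark 11]{Hb}.

We show that it cannot, that the gap is exponential, and we find its
exact size.

\begin{theorem}
  \label{t:main}
  Let $k\ge2$ and $n\ge1$.  For links in $S^3$, the $n$-equivalence
  implies the $C_k$-equivalence if and only if $n>2^{k-2}$.
\end{theorem}

Thus $n$-equivalent links are always $C_k$-equivalent for
$k=\lceil\log_2n\rceil+1$, and in general for no larger $k$.  Since
$n\le2^{n-2}$ for $n\ge4$, we obtain the answer to Habiro's question.

\begin{corollary}
  \label{c:main}
  The $n$-equivalence and the $C_n$-equivalence of links in $S^3$
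  coincide if and only if $n\le3$.
\end{corollary}

Outside the simply connected case, not even an exponential bound
survives.

\begin{theorem}
  \label{t:manifold}
  Let $M$ be a connected, oriented $3$-manifold with $\pi_1M\ne1$.  For
  every $n\ge1$ there are two links in $M$ which are $n$-equivalent but
  not $C_3$-equivalent.
\end{theorem}

The examples for Theorem \ref{t:main} are iterated necklaces, in the
manner of Antoine \cite{A}.  Each iteration doubles the order of the
equivalence which realizes a crossing change with the core of the
necklace, but it pushes the meridian only one step down the lower central
series.  For the other direction we use the Habegger--Lin description of
links as orbits of string links \cite{HL,HM}.  We straighten a cube of
string links one degree at a time, and each step at most doubles its
degree as a polynomial map.  The two doublings match exactly.

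The number of components of our examples grows with $k$.  We do not
determine the threshold for links with a prescribed number of components.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}
Links are oriented and ordered.  We write $L\cong L'$ if two links or
tangles are ambient isotopic relative to the boundary.  For claspers we
refer to \cite{H}.  We set $[a,b]=aba^{-1}b^{-1}$, and
$F=\gamma_1F\supset\gamma_2F\supset\cdots$ is the lower central series of
a group $F$.  For $s\in\{0,1\}^n$ and $T\subset\{1,\dots,n\}$, put
$s^T=\prod_{i\in T}s_i$.  We write $\zero=(0,\dots,0)$ and
$\one=(1,\dots,1)$.

We will describe knots by words.  Let $\Sigma\subset\R^2$ be a disc or an
annulus with finitely many punctures, based at a boundary point, and let
$w\in\pi_1\Sigma$.  Let $c(w)$ be the knot in $\Sigma\times[0,1]$ which
climbs from the bottom to the top while its projection runs along $w$,
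and then returns by a vertical arc next to the base point.  Frame it by a
constant horizontal vector field; this is the zero framing in
$\R^2\times[0,1]$.  A homotopy of the loop gives an isotopy of this framed
knot, so $c(w)$ depends only on the element $w$.  If $w$ is represented
by a simple loop, then $c(w)$ is isotopic to a horizontal copy of that
loop.

\subsection{Cubes and switches}

\begin{definition}
  Consider a tangle $L_\zero$ and finitely many disjoint balls, each
  containing one crossing and carrying a label in $\{1,\dots,n\}$.  For
  $s\in\{0,1\}^n$, let $L_s$ be the result of changing the crossings whose
  label $i$ satisfies $s_i=1$.  We call $(L_s)$ a {\em cube of order $n$}.
  It is a {\em switch} from $L$ to $L'$ if $L_s\cong L$ for all
  $s\ne\one$, and $L_\one\cong L'$.
\end{definition}

By replacing some $s_i$ with $1-s_i$, we may move the exceptional vertex
of a switch anywhere.  Hence the $n$-equivalence, indexed as in
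\cite{Hb}, is the equivalence relation generated by switches of order
$n$.  Setting $s_n=1$ shows that it implies the $(n-1)$-equivalence.

We use the following standard description of $C_n$-moves
\cite[\S3]{H}.  The $C_n$-equivalence is generated by simple $C_n$-moves.
Such a move takes place in a regular neighborhood of a tree, which meets
the tangle in $n+1$ parallel strands.  It inserts a pure braid $\beta$ in
which $n$ strands are straight, while the last one winds around them
according to an iterated commutator whose entries are their meridians
$x_1^{\pm1},\dots,x_n^{\pm1}$, each used once.

The next lemma refines the first implication in \eqref{e:chain}.

\begin{lemma}
  \label{l:vertex}
  Let $(L_s)$ be a cube of order $n$, let $v$ be a vertex, and let $L'$ be
  $C_n$-equivalent to $L_v$.  Then there is a cube $(L'_s)$ of order $n$
  with $L'_v\cong L'$ and $L'_s\cong L_s$ for $s\neq v$.  In particular,
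  there is a switch of order $n$ between any two $C_n$-equivalent tangles.
\end{lemma}

\begin{proof}
  Each letter $x_i^{\pm1}$ of the commutator word is a clasp, which is
  undone by changing one crossing.  Give this crossing the label $i$.
  Deleting all the letters $x_i^{\pm1}$, for one or more values of $i$,
  kills the word.  So the insertion of $\beta$, and likewise that of
  $\beta^{-1}$, is realized by a switch of order $n$ inside the ball of the
  move.

  The crossing balls of $(L_s)$ are neighborhoods of arcs.  By general
  position, we may assume that the ball of a move on $L_v$ misses them.
  Put the above switch in that ball, with exceptional vertex $v$.  This
  performs the move at $v$ and leaves the other vertices unchanged up to
  isotopy.  Repeat this for each move in a sequence from $L_v$ to $L'$.
\end{proof}

\subsection{An obstruction to $C_k$-equivalence}
For a link $L$ in a connected, oriented $3$-manifold $M$, let $N(L)$ be
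the kernel of $\pi_1(M\setminus L)\to\pi_1M$.  It is the normal closure of
the meridians.  The following is a form of the invariance of Milnor's
invariants under $C_k$-moves \cite[\S7]{H}.

\begin{lemma}
  \label{l:invariant}
  Let $L\cup y$ be a link in $M$ with last component $y$.  Whether the
  loop $y$ lies in $\gamma_kN(L)$ depends only on the $C_k$-equivalence
  class of $L\cup y$.
\end{lemma}

\begin{proof}
  Consider a simple $C_k$-move in a ball $B$.  Before and after the move,
  the group of the complement in $B$ is the free group $F$ on the bottom
  meridians.  The inserted braid lies in the $k$th lower central subgroup
  of the pure braid group, so its longitudes lie in $\gamma_kF$.  Hence the
  map from the group of the punctured sphere $\partial B$ to
  $F/\gamma_kF$ is unchanged, and so are the classes in $F/\gamma_kF$ of
  the parallels of the strands.  By the van Kampen theorem, the quotient
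  of $\pi_1(M\setminus(L\cup y))$ by $\gamma_kN(L\cup y)$ is unchanged,
  together with its meridians and longitudes.  Now kill the meridian of
  $y$.
\end{proof}

\section{Necklaces and switches}
\label{sec:necklace}

\subsection{Definition of necklaces}
Let $V=S^1\times D^2$ be the standard solid torus in $S^3$, with the zero
framing, and let $\mu$ be its meridian.  A link in $V$ can be {\em tied
along} any oriented framed knot.

Take the untwisted ribbon $S^1\times[-\frac12,\frac12]\subset V$ and cut
it open, leaving a short gap.  What remains is a disc.  Its boundary $z$
has two {\em tips}, which face each other across the gap.  Let $c$ be a
small circle surrounding both tips, in a plane perpendicular to them, with
the zero framing.  Then $z\cup c$ is the Bing double of the core of $V$.
It is an unlink in $S^3$, and $z\cup c\cup\mu$ is the Borromean rings.  In
particular, $\mu$ is the commutator of the meridians of $z$ and $c$, up to
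conjugation and inversion.

\begin{definition}
  Let $P$ be a link in $V$, and let $p\ge1$.  Let $B(P)\subset V$ be the
  union of $z$ and of $P$ tied along $c$.  The {\em necklace} $N_p(P)$ is
  the preimage of $B(P)$ under the $p$-fold cyclic covering $V\to V$.  Its
  {\em gates} are the $p$ meridian discs lying over the meridian disc
  through the middle of the gap.  Let $P_0$ be the core of $V$, and set
  \begin{equation*}
    P_j=N_4(P_{j-1})\qquad(j\ge1).
  \end{equation*}
  Every meridian disc counts as a gate of $P_0$.
\end{definition}

So $N_p(P)$ is a closed chain in which $p$ plain rings, called {\em beads},
alternate with $p$ copies of $P$.  A gate meets one copy of $P$ and
nothing else.  By sliding a necklace along $V$, we can put its gates at
any $p$ prescribed places.  The link $P_1$ is a closed chain of eight
rings.

\begin{lemma}
  \label{l:meridian}
  Let $\rho\colon\pi_1(S^3\setminus P)\to F$ be a homomorphism.  Then there
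  is a homomorphism $\pi_1(S^3\setminus N_p(P))\to\langle x\rangle*F$ which
  sends $\mu$ to a conjugate of $[x,\rho(\mu)]^{\pm1}$.  Consequently,
  \begin{equation}
    \label{e:meridian}
    \mu\notin\gamma_{j+2}\,\pi_1(S^3\setminus P_j)\qquad(j\ge0).
  \end{equation}
\end{lemma}

\begin{proof}
  In $S^3$, the link $B(P)$ is the split union of an unknot and $P$.
  Consider the composite
  \begin{equation*}
    \pi_1(V\setminus N_p(P))\to\pi_1(V\setminus B(P))
    \to\langle x\rangle*\pi_1(S^3\setminus P)\to\langle x\rangle*F
  \end{equation*}
  of the maps induced by the covering, by the inclusion $V\subset S^3$,
  and by $\rho$.  It kills the longitude of $V$, so it factors through
  $\pi_1(S^3\setminus N_p(P))$.  The covering sends $\mu$ to $\mu$, and the
  meridian of $c$ is the meridian of the solid torus containing $P$.  This
  proves the first assertion.

  Start from $\pi_1(S^3\setminus P_0)=\langle x_0\rangle$.  By induction,
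  $\pi_1(S^3\setminus P_j)$ maps to the free group on $x_0,\dots,x_j$ in
  such a way that $\mu$ goes to
  $[x_j,[x_{j-1},\dots,[x_1,x_0]\cdots]]^{\pm1}$ modulo $\gamma_{j+2}$.
  This commutator is not in $\gamma_{j+2}$.
\end{proof}

\subsection{Crossing changes at a gate}

\begin{lemma}[Gate Lemma]
  \label{l:gate}
  Suppose that a tangle contains $P_j$ tied along a framed knot $K$, and
  that another strand $y$ crosses $K$ at a gate.  Then the change of this
  crossing between $K$ and $y$ is realized by a switch of order $2^j$ inside
  a ball around the crossing.
\end{lemma}

\begin{proof}
  We use induction on $j$.  For $j=0$ the switch is the crossing change
  itself.

  Let $j\ge1$.  The gate meets a single copy of $P_{j-1}$, tied along a lift
  of $c$ which we again call $c$.  Choose a cylinder $D^2\times[0,1]$ around
  the gate in which the two adjacent tips and $y$ are three vertical
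  strands, with $y$ in the middle, and $c$ is horizontal.  The curve $c$
  surrounds the two outer strands and passes either in front of $y$ or
  behind $y$.  Moving $y$ through the gate exchanges these two positions.

  Let $x_1,x_2,x_3$ be the standard generators of the group of the
  three-times punctured disc, from left to right.  The two positions of $c$
  are $c(w)$ and $c(w')$, where
  \begin{equation*}
    w=x_1x_3,\qquad w'=x_1x_2x_3x_2^{-1}=w\,[x_3^{-1},x_2].
  \end{equation*}
  For $a,b\in\{0,1\}$, set
  \begin{equation*}
    w(a,b)=w\,x_3^{-a}x_2^{b}x_3^{a}x_2^{-b}.
  \end{equation*}
  Then $w(1,1)=w'$, and $w(a,b)=w$ in the other three cases.  Each letter is
  a clasp of $c$ with a vertical strand.  So the framed knots $c(w(a,b))$
  arise from one diagram by changing four crossings of $c$ with vertical
  strands, two of them governed by $a$ and two by $b$.

  Slide $P_{j-1}$ along $c$ so that it has a gate at each of these four
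  crossings.  By the induction hypothesis, each of the four crossing
  changes is realized by a switch of order $2^{j-1}$ in a small ball.  Use
  the variables $s_1,\dots,s_{2^{j-1}}$ for both switches governed by $a$,
  and the variables $s_{2^{j-1}+1},\dots,s_{2^j}$ for both switches governed
  by $b$.  We get a cube of order $2^j$.  At the vertex $s$ it shows
  $P_{j-1}$ tied along $c(w(a,b))$, where $a$ and $b$ are the products of
  the two groups of variables.  This is a switch from the first position to
  the second, and all the isotopies take place in the cylinder.

  For the opposite crossing change, argue in the same way with
  $w=w'[x_2,x_3^{-1}]$.
\end{proof}

The `only if' part of Theorem \ref{t:main} is the case $j=k-2$ of the
following.

\begin{proposition}
  \label{p:examples}
  Let $j\ge0$.  The link $P_j\cup\mu$ in $S^3$ and the split union of $P_j$
  with an unknot are $2^j$-equivalent, but they are not $C_{j+2}$-equivalent.
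\end{proposition}

\begin{proof}
  The core of $V$ and $\mu$ form a Hopf link, which is undone by one
  crossing change.  Put a gate at this crossing and apply Lemma
  \ref{l:gate}.  In the split link, the last component is null-homotopic in
  $S^3\setminus P_j$.  Hence the second assertion follows from
  \eqref{e:meridian} and Lemma \ref{l:invariant}.
\end{proof}

\subsection{Generalization to other $3$-manifolds}
In a general $3$-manifold, crossing changes can also move the core of a
necklace to a different homotopy class.

\begin{proof}[Proof of Theorem \ref{t:manifold}]
  Put $\pi=\pi_1M$.  Choose a solid torus $A\times[0,1]\subset M$, where $A$
  is an annulus, whose core represents an element $g\ne1$ of $\pi$.  Let $y$
  be the boundary of a thin vertical rectangle which enters the solid torus
  from the side, so that $y$ meets it in one vertical strand
  $\{q\}\times[0,1]$.  The group $\pi_1(A\setminus\{q\})$ is free on a
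  meridian $x$ of $y$ and a loop, again denoted by $g$, which misses the
  rectangle.  For $s\in\{0,1\}^n$, define words
  \begin{equation*}
    w_1(s)=x^{s_1},\qquad w_i(s)=[g^{s_i},w_{i-1}(s)]\quad(2\le i\le n).
  \end{equation*}
  Then $w_n(s)=1$ for $s\ne\one$.  Write out $w_n(s)$ as a product of $p$
  letters of the form $x^{\pm s_1}$ or $g^{\pm s_i}$.  Let $L_s$ be
  $N_p(P_0)$ tied along $c(w_n(s))$.

  We claim that the links $L_s\cup y$ form a cube of order $n$.  Give each
  letter its own layer of $A\times[0,1]$, and place a gate in that layer,
  with the beads between the layers.  The layer contains two climbing arcs
  with the same endpoints: a vertical one, and one which follows the letter.
  The ring at this gate is hooked to the bead below.  Let it send out two
  fingers, one along each arc and following its framing.  At the end of
  each finger, one crossing decides whether it is hooked to the bead above.
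  Give both crossings the label $i$ of the letter, in such a way that only
  the vertical finger is hooked if $s_i=0$, and only the other one if
  $s_i=1$.  The finger which is not hooked retracts.  This proves the claim.

  For $s\ne\one$ the knot $c(w_n(s))$ is the framed unknot $c(1)$, which
  misses the rectangle.  So the cube is a switch, and $y$ is null-homotopic
  in $M\setminus L_\zero$.  By Lemma \ref{l:invariant}, it remains to show
  that $y\notin\gamma_3N(L_\one)$.

  Let $K=c(w_n(\one))$.  Under the natural map
  \begin{equation*}
    \pi_1(M\setminus y)=\pi*\langle x\rangle\longrightarrow
    \Z\wr\pi=\Z[\pi]\rtimes\pi,
  \end{equation*}
  the loop $K$ goes to $(g-1)^{n-1}\in\Z[\pi]$.  This element is non-zero,
  as one sees by applying a non-trivial complex character of
  $\langle g\rangle$.  Its coefficients are the linking numbers, in the
  universal cover of $M$, of a lift of $K$ with the lifts of $y$.

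  If we forget $y$, then the word $w_n(\one)$ becomes trivial, so $K$ is a
  zero-framed unknot in a ball in $M$.  Hence
  $\pi_1(M\setminus K)=\pi*\langle\mu\rangle$.  By the symmetry of linking
  numbers, $y$ also goes to a non-zero element of $\Z[\pi]$ under
  $\pi*\langle\mu\rangle\to\Z\wr\pi$.

  Let $H$ be the free nilpotent group of class $2$ on two generators.  By
  Lemma \ref{l:meridian}, the group $\pi_1(S^3\setminus N_p(P_0))$ maps to
  $H$ so that $\mu$ goes to a generator of the center $\Z$.  This gives a
  homomorphism
  \begin{equation*}
    \pi_1(M\setminus L_\one)=\pi*\pi_1(S^3\setminus N_p(P_0))
    \longrightarrow H\wr\pi ,
  \end{equation*}
  which sends $y$ to a non-trivial element of the subgroup $\Z\wr\pi$.  It
  sends $N(L_\one)$ into $\bigoplus_\pi H$, so it kills $\gamma_3N(L_\one)$.
  Therefore $y\notin\gamma_3N(L_\one)$.
\end{proof}

\section{Cubes of string links and the $C_k$-equivalence}
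\label{sec:cubes}

\subsection{The Habegger--Lin action}
Fix $k\ge2$ and $m\ge1$.  Let $G$ be the monoid of $m$-component string
links in $D^2\times[0,1]$ modulo $C_k$-equivalence.  For $1\le j\le k$, let
$G_j$ consist of the classes which are $C_j$-equivalent to the trivial
string link.  Put $G_0=G$, and $G_j=1$ for $j>k$.  By
\cite[Theorem 5.4]{H}, $G$ is a group, and
\begin{equation}
  \label{e:nseries}
  G=G_1\supset G_2\supset\dots\supset G_k=1,\qquad
  [G_i,G_j]\subset G_{i+j}\quad(i,j\ge1).
\end{equation}
For $j\le k$, the quotient $G/G_j$ is the group of string links modulo
$C_j$-equivalence.

Let $G'$ be the corresponding group for $2m$ strands, the last $m$ of which
are oriented oppositely.  Let $\cup$ and $\cap$ be the standard trivial
tangles for which $\cap\circ(\sigma\otimes1)\circ\cup$ is the closure
$\hat\sigma$ of an $m$-component string link $\sigma$.  The assignment
$\sigma\mapsto(\sigma\otimes1)\circ\cup$ merely moves endpoints in the
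boundary of a ball.  So the formula
\begin{equation}
  \label{e:action}
  \alpha\circ(\sigma\otimes1)\circ\cup
  \cong((\alpha\cdot\sigma)\otimes1)\circ\cup
\end{equation}
defines an action of $2m$-component string links on $m$-component ones.  It
induces an action of $G'$ on the set $G$, and on each set $G/G_j$.  Let
$\mathcal A\subset G'$ be the subgroup of the classes $\alpha$ for which
$\cap\circ\alpha$ is $C_k$-equivalent to $\cap$.

\begin{theorem}[Habegger--Lin \cite{HL}, Habegger--Meilhan \cite{HM}]
  \label{t:HL}
  Two string links have $C_k$-equivalent closures if and only if their
  classes in $G$ lie in the same $\mathcal A$-orbit.
\end{theorem}

We recall the reason.  The `if' part is clear from \eqref{e:action}.
Conversely, $C_k$-moves on a closure can be pushed into the string link, so
one may assume $\hat\sigma\cong\hat\tau$.  Habegger and Lin then construct
a string link $\alpha$ with
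$\alpha\circ\cup\cong(\sigma\otimes1)\circ\cup$ and
$\cap\circ\alpha\cong\cap\circ(\tau\otimes1)$.  The element
$(\tau\otimes1)\alpha^{-1}$ lies in $\mathcal A$ and takes $\sigma$ to
$\tau$.

\subsection{Factorization of cubes}
We first restate Theorem \ref{t:goussarov} modulo $C_k$-equivalence.

\begin{lemma}
  \label{l:corner}
  Let $(\sigma_s)$ be a cube of string links of order $n\ge1$.  If
  $\sigma_s=1$ in $G$ for all $s\ne\one$, then $\sigma_\one\in G_n$.
\end{lemma}

\begin{proof}
  By setting some variables equal to $1$, we may assume $n\le k$.  Then each
  $\sigma_s$ with $s\ne\one$ is $C_n$-equivalent to the trivial string link.
  By Lemma \ref{l:vertex} we can make these vertices trivial, one at a
  time, without changing $\sigma_\one$.  The result is a switch, and Theorem
  \ref{t:goussarov} applies.
\end{proof}

\begin{definition}
  Let $j_1,\dots,j_r$ be positive integers.  A map
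  $\Phi\colon\{0,1\}^r\to G$ is {\em realizable with weights}
  $j_1,\dots,j_r$ if there is a cube of string links with the following
  property.  Its variables are divided into blocks of sizes
  $j_1,\dots,j_r$, and its class at each vertex is $\Phi(t_1,\dots,t_r)$,
  where $t_l$ is the product of the variables in the $l$th block.  We write
  $j(U)=\sum_{l\in U}j_l$.
\end{definition}

Realizable maps with given weights are closed under pointwise products, by
stacking.  For $g\in G_{j(U)}$, the map $t\mapsto g^{t^U}$ is realizable, by
Lemma \ref{l:vertex}.  We now show that these maps generate all the others.
Products of this form are familiar from the cube groups of Host and Kra
\cite{HK}.

\begin{lemma}
  \label{l:factor}
  Order the subsets of $\{1,\dots,r\}$ so that their sizes do not decrease.
  Every realizable map is an ordered product
  \begin{equation*}
    \Phi(t)=\prod_U g_U^{\,t^U}\qquad\text{with $g_U\in G_{j(U)}$.}
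  \end{equation*}
\end{lemma}

\begin{proof}
  Identify subsets with vertices, and put $g_\emptyset=\Phi(\zero)$.  Let
  $U\neq\emptyset$.  Suppose that $g_{U'}\in G_{j(U')}$ has been chosen for
  all $U'<U$, in such a way that
  \begin{equation*}
    \Psi(t)=\Bigl(\prod_{U'<U}g_{U'}^{\,t^{U'}}\Bigr)^{-1}\Phi(t)
  \end{equation*}
  equals $1$ at all $U'<U$.  The map $\Psi$ is realizable.  In a cube which
  realizes it, set the variables outside the blocks of $U$ equal to $0$.  We
  get a cube of order $j(U)$, all of whose vertices but the top one
  correspond to proper subsets of $U$.  By Lemma \ref{l:corner}, the element
  $g_U=\Psi(U)$ lies in $G_{j(U)}$.  The map $g_U^{-t^U}\Psi(t)$ equals $1$
  at $U$ and at all $U'<U$, so the induction continues.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix $n$.  For $j\ge1$, let $\cP_j$ be the group of maps $\{0,1\}^n\to G$
generated by the maps
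\begin{equation*}
  s\longmapsto g^{s^T},\qquad\text{where $g\in G_i$, $i\ge j$ and
  $|T|\le2^{i-1}$.}
\end{equation*}
Note that $\cP_k=1$.  We have $[g^{s^T},h^{s^{T'}}]=[g,h]^{s^{T\cup T'}}$
and
\begin{equation}
  \label{e:super}
  2^{i-1}+2^{i'-1}\le2^{i+i'-1}\qquad(i,i'\ge1).
\end{equation}
By \eqref{e:nseries}, it follows that $\cP_{j+1}$ is normal in $\cP_j$,
with abelian quotient.  Hence every $f\in\cP_j$ is congruent modulo
$\cP_{j+1}$ to a product of maps $g_T^{s^T}$ with $g_T\in G_j$, one for
each $T$ with $|T|\le2^{j-1}$.

Write $G_j/G_{j+1}$ additively, and let $u_T$ be the class of $g_T$.  The
{\em leading term} of $f$ is the polynomial map
\begin{equation*}
  \bar f\colon\{0,1\}^n\to G_j/G_{j+1},\qquad
  \bar f(s)=\sum_{|T|\le2^{j-1}}s^Tu_T .
\end{equation*}
Its coefficients are determined by its values:
\begin{equation}
  \label{e:mobius}
  u_T=\sum_{S\subset T}(-1)^{|T\setminus S|}\bar f(S).
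\end{equation}
In particular, if $\bar f=0$, then all $g_T$ lie in $G_{j+1}$, and so
$f\in\cP_{j+1}$.

The next lemma is the source of the doubling.  An element of $G'$ may move
a given string link only in degree $j$, and yet change a perturbation of it
in the very next degree.

\begin{lemma}
  \label{l:transport}
  Let $x\in G$ and $\alpha\in G'$ satisfy $\alpha\cdot x=xg$ with $g\in G_j$.
  Let $f\in\cP_j$ and $|T|\le2^{j-1}$.  Define $f'$ by
  \begin{equation*}
    x\,f'(s)=\alpha^{s^T}\cdot\bigl(x\,f(s)\bigr).
  \end{equation*}
  Then $f'\in\cP_j$, and $f'\equiv g^{s^T}f$ modulo $\cP_{j+1}$.
\end{lemma}

\begin{proof}
  Write $f=h_1^{s^{T_1}}\cdots h_r^{s^{T_r}}$, where $h_l\in G_{j_l}$,
  $j_l\ge j$ and $|T_l|\le2^{j_l-1}$.  Consider
  \begin{equation*}
    \Phi(t_0,t_1,\dots,t_r)=
    x^{-1}\bigl(\alpha^{t_0}\cdot(x\,h_1^{t_1}\cdots h_r^{t_r})\bigr).
  \end{equation*}
  A representative of $\alpha$ is obtained from the trivial string link by
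  crossing changes, and the action \eqref{e:action} is given by gluing
  tangles.  So $\Phi$ is realizable with weights $j_0=1,j_1,\dots,j_r$.  By
  Lemma \ref{l:factor},
  \begin{equation*}
    \Phi(t)=g^{t_0}h_1^{t_1}\cdots h_r^{t_r}\prod_{|U|\ge2}g_U^{\,t^U},
    \qquad g_U\in G_{j(U)}.
  \end{equation*}
  We obtain $f'$ by substituting $t_0=s^T$ and $t_l=s^{T_l}$ for $l\ge1$.
  It suffices to show that each factor with $|U|\ge2$ then lies in
  $\cP_{j+1}$.

  Put $i=j(U)$, so that $i\ge j+1$, and let $d$ be the number of variables
  in the monomial obtained from $t^U$.  If $0\notin U$, then $d\le2^{i-1}$ by
  \eqref{e:super}.  If $0\in U$, then the other elements of $U$ have total
  weight $i-1\ge j$, and so
  \begin{equation*}
    d\le2^{j-1}+2^{i-2}\le2^{i-1}.
  \end{equation*}
  In both cases the factor is one of the generators of $\cP_{j+1}$.
\end{proof}

The `if' part of Theorem \ref{t:main} follows by applying the next result
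to a switch.

\begin{proposition}
  \label{p:complete}
  Let $(L_s)$ be a cube of links in $S^3$ of order $n>2^{k-2}$.  If the links
  $L_s$ with $s\ne\one$ are all $C_k$-equivalent, then $L_\one$ is
  $C_k$-equivalent to them.
\end{proposition}

\begin{proof}
  Cut the links open in a neighborhood of a tree which joins the components
  and misses the crossing balls.  We get a cube of string links $\sigma_s$
  with $\hat\sigma_s\cong L_s$.  Let $x\in G$ be the class of $\sigma_\zero$.
  By Theorem \ref{t:HL}, we have $\sigma_s\in\mathcal A\cdot x$ for
  $s\ne\one$, and we must prove the same for $s=\one$.

  We construct maps $f_j\in\cP_j$, for $j=1,\dots,k$, such that
  \begin{equation}
    \label{e:orbit}
    x\,f_j(s)\in\mathcal A\cdot\sigma_s\qquad\text{for all $s\in\{0,1\}^n$.}
  \end{equation}
  Since $f_k=1$, this will finish the proof.  Set $f_1(s)=x^{-1}\sigma_s$.
  It lies in $\cP_1$ by Lemma \ref{l:factor} with all weights equal to $1$,
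  because $i\le2^{i-1}$ for $i\ge1$.

  Suppose that $f_j$ has been constructed and that $j<k$.  Let
  $\mathcal A_j\subset\mathcal A$ be the stabilizer of the point $xG_j$ of
  $G/G_j$, and define
  \begin{equation*}
    \theta\colon\mathcal A_j\to G_j/G_{j+1},\qquad
    \theta(\alpha)=x^{-1}(\alpha\cdot x)\bmod G_{j+1}.
  \end{equation*}
  Lemma \ref{l:transport}, with $T=\emptyset$ and $f$ constant, shows that
  $\theta$ is a homomorphism.  Let $\Lambda$ be its image.

  For $s\ne\one$ we have $xf_j(s)\in\mathcal A\cdot x$ and $f_j(s)\in G_j$,
  and hence $\bar f_j(s)\in\Lambda$.  Only sets $T$ with
  \begin{equation*}
    |T|\le2^{j-1}\le2^{k-2}<n
  \end{equation*}
  occur in $\bar f_j$.  For these $T$, formula \eqref{e:mobius} does not
  involve the vertex $\one$.  Therefore every coefficient $u_T$ of
  $\bar f_j$ lies in $\Lambda$.

  Choose $\alpha_T\in\mathcal A_j$ with $\theta(\alpha_T)=-u_T$, and apply
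  the operation of Lemma \ref{l:transport} for each pair $(\alpha_T,T)$ in
  turn.  Each operation preserves \eqref{e:orbit}, keeps the map in $\cP_j$,
  and subtracts $s^Tu_T$ from its leading term.  The final map has leading
  term zero, so it lies in $\cP_{j+1}$.  We take it as $f_{j+1}$.
\end{proof}

Propositions \ref{p:examples} and \ref{p:complete} together prove Theorem
\ref{t:main}.

\subsection{Remarks}

\begin{remark}
  Links in $S^3$ have been classified up to $C_3$-equivalence by Meilhan
  and Yasuhara \cite{MY}.  By Corollary \ref{c:main}, theirs is also the
  classification up to $3$-equivalence.
\end{remark}

\begin{remark}
  If any component of $P_j$ is deleted, the rest can be isotoped in $V$ off
  a meridian disc; this follows by induction on $j$.  So the two links in
  Proposition \ref{p:examples} have the same proper sublinks.  They have
  more than $4^j$ components, and yet they are not $C_{j+2}$-equivalent.
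  Thus Habiro's theorem that an $(n+1)$-component Brunnian link is
  $C_n$-equivalent to the unlink \cite[Theorem 2]{Hb} has no analogue in
  which the unlink is replaced by an arbitrary link.
\end{remark}

\begin{remark}
  Let $M$ be closed and $k\ge3$.  By Theorems \ref{t:main} and
  \ref{t:manifold} and the Poincar\'e conjecture, some $n$-equivalence of
  links in $M$ implies their $C_k$-equivalence if and only if $M=S^3$.  The
  least such $n$ is then $2^{k-2}+1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} L. Antoine, Sur l'hom\'eomorphie de deux figures et de leurs
  voisinages, {\it J. Math. Pures Appl.} (8) {\bf 4} (1921), 221--325.

\bibitem{G1} M. Gusarov, On $n$-equivalence of knots and invariants of
  finite degree, {\it Topology of manifolds and varieties}, 173--192, Adv.
  Soviet Math., 18, Amer. Math. Soc., Providence, RI, 1994.

\bibitem{G2} M. N. Gusarov, Variations of knotted graphs. The geometric
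  technique of $n$-equivalence, {\it St. Petersburg Math. J.} {\bf 12}
  (2001), no. 4, 569--604.

\bibitem{HL} N. Habegger and X.-S. Lin, The classification of links up to
  link-homotopy, {\it J. Amer. Math. Soc.} {\bf 3} (1990), no. 2, 389--419.

\bibitem{HM} N. Habegger and J.-B. Meilhan, On the classification of links
  up to finite type, {\it Topology and physics}, Nankai Tracts Math., 12,
  World Scientific, 2008.

\bibitem{H} K. Habiro, Claspers and finite type invariants of links,
  {\it Geom. Topol.} {\bf 4} (2000), 1--83.

\bibitem{Hb} K. Habiro, Brunnian links, claspers and Goussarov--Vassiliev
  finite type invariants, {\it Math. Proc. Cambridge Philos. Soc.}
  {\bf 142} (2007), 459--468; arXiv:math/0510460.

\bibitem{HK} B. Host and B. Kra, Parallelepipeds, nilpotent groups and
  Gowers norms, {\it Bull. Soc. Math. France} {\bf 136} (2008), 405--437.

\bibitem{MY} J.-B. Meilhan and A. Yasuhara, The classification of links up
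  to clasp-pass moves, arXiv:2407.15437.

\bibitem{O} Y. Ohyama, A new numerical invariant of knots induced from
  their regular diagrams, {\it Topology Appl.} {\bf 37} (1990), no. 3,
  249--255.

\bibitem{S} T. B. Stanford, Four observations on $n$-triviality and
  Brunnian links, {\it J. Knot Theory Ramifications} {\bf 9} (2000), no. 2,
  213--219.

\bibitem{T} K. Taniyama, On similarity of links, {\it Gakujutsu Kenkyuu},
  School of Education, Waseda University, Series of Mathematics {\bf 41}
  (1993), 33--36.

\bibitem{V} V. A. Vassiliev, Cohomology of knot spaces, {\it Theory of
  singularities and its applications}, 23--69, Adv. Soviet Math., 1, Amer.
  Math. Soc., Providence, RI, 1990.

\end{thebibliography}
\end{document}
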